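\documentclass[aps,pra,reprint,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Self-binding of two-dimensional antidipolar bosons up to the
two-body threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Quantum Monte Carlo simulations have shown that planar bosons with the
antidipolar potential $C/r^{12}-1/r^3$ (in dipolar units) form a liquid at
three core strengths $C\le0.519$. We prove that a homogeneous state is
self-bound in the thermodynamic limit for every $C<C_c$, where the dimer
threshold $C_c$ lies between $0.81$ and $0.83$. The dimer is exponentially
shallow near $C_c$, but the bulk binding energy per particle is at least
$3\lambda^2/16$, with $\lambda\propto C_c-C$ the two-body coupling. The
constant follows from expressing the three-body energy as the mean area of a
random triangle. In a bilayer of large separation $h$, the bound holds with
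$\lambda+1/(4h^2)$ in place of $\lambda$, so power-law binding extends beyond
$C_c$. We also prove that a single layer binds no cluster of any size once the
core radius is 16 times its threshold value. Whether its self-binding ends
exactly at $C_c$ is left open.
\end{abstract}

\maketitle

\section{Introduction}

The sign of the dipole-dipole interaction is now an experimental parameter. It
can be reversed by rotating magnetic moments~\cite{giovanazzi,tang} or by
dressing polar molecules with microwaves~\cite{zhang}, and the resulting
\textit{antidipoles} attract each other along every direction of a plane.
S\'anchez-Baena and Boronat~\cite{source} recently studied this planar system
with diffusion Monte Carlo (DMC), using a repulsive core $C/r^{12}$. With 100
particles, they found a liquid at $C=0.0207$, $0.1038$ and $0.519$, whose
equilibrium density drops from $0.17$ to $0.01$ in dipolar units. They also
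located the freezing transition. For a bilayer with $C=0.1038$, motivated by the
experiment of Ref.~\cite{du}, they found that the equation of state changes
little at separations $h>1.4$. These data do not tell how far self-binding
extends, or how strong it is in the dilute regime beyond the last simulated
point.

For short-range forces in two dimensions, calculations indicate that the dimer,
larger clusters and the bulk all unbind at the same
coupling~\cite{bruch,miller,blume}. Small clusters are exponentially shallow
near that point~\cite{blume}. Zero-range theory describes
them~\cite{hammer,frank}, but it has no thermodynamic limit. The bulk is instead
expected to balance two-body attraction against three-body repulsion, which
gives an energy quadratic in the detuning~\cite{bulgac,zwerger}. The closest
works to ours are those of Liang and Tan~\cite{liang}, who obtained the
three-body term for finite-range planar potentials in terms of a scattering area
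$D$, and of Pricoupenko and Petrov~\cite{pricoupenko}, who calculated it to
third order for weak potentials, including quasi-two-dimensional dipoles.
Related liquids have been found numerically in dipolar
bilayers~\cite{guijarro} and antidipolar ladders~\cite{bai}. The potential of
Ref.~\cite{source} is neither weak nor short-ranged, and we know of no rigorous
bound on its bulk energy near threshold.

In this work, we derive such a bound with an explicit constant, for one and two
layers. The main results are Eqs.~(\ref{main}) and~(\ref{mainbi}). A bound dimer
already implies a negative energy, but only an exponentially small one near
threshold. We show that a homogeneous state gains an energy that is a power of
the detuning. We also locate the threshold and prove that the single layer
unbinds for a large enough core. No simulations are used.

\section{System and Hamiltonian}

\subsection{Single layer}

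We measure lengths in units of $r_0=mC_{\rm dd}/(4\pi\hbar^2)$ and energies in
units of $E_0=\hbar^2/(mr_0^2)$. With $C=C_{12}/(E_0r_0^{12})>0$, the model of
Ref.~\cite{source} is
\begin{equation}
 \hat H=-\frac12\sum_i\nabla_i^2+\sum_{i<j}V^{11}(r_{ij}),\quad
 V^{11}=\frac{C}{r^{12}}-\frac1{r^3}.
\end{equation}
The $N$ bosons occupy a periodic square of area $\Omega=L^2$, and distances are
taken to the nearest image. The equation of state $\varepsilon(n)$ is the upper
limit of the ground-state energy per particle as $L\to\infty$ at density $n$.

\subsection{Bilayer}

For two layers a distance $h$ apart, $n$ is the density of each layer. Particles
in the same layer interact through $V^{11}$. With $s=\sqrt{r^2+h^2}$, those in
different layers interact through
\begin{equation}
 V^{12}=\frac{C}{s^{12}}-\frac{r^2-2h^2}{s^5}
       =\frac{C}{s^{12}}-\nabla^2\frac1s ,
 \label{v12}
\end{equation}
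where the Laplacian acts in the plane.

\subsection{Variational method}
\label{method}

We use a Jastrow state $\Psi=\prod_{i<j}f(r_{ij})$, with $f=f_{11}$ within a
layer and $f=f_{12}$ between layers. Each $f$ is nonnegative, continuous and
nondecreasing, and equals 1 for $r\ge R$, with $L>4R$. We define
\begin{equation}
 w=1-f^2,\qquad p=(f^2)',\qquad \eta=8\pi nR ,
\end{equation}
and require $w\le2/r$. Then $\int w\,d\mathbf r\le4\pi R$. We assume
$\eta\le1/10$. The constants in the $O$ symbols of this subsection are absolute.

Differentiating $\Psi$ gives
\begin{align}
 \langle\hat H\rangle={}&\sum_{i<j}\langle U(r_{ij})\rangle\nonumber\\
 &-\sum_i\sum_{\substack{j<k\\ j,k\ne i}}
 \langle\nabla_i\ln f(r_{ij})\cdot\nabla_i\ln f(r_{ik})\rangle ,
 \label{energy}
\end{align}
where $U=V-\nabla^2f/f$. We call $U^{\rm in}$ its part in $r<R$. The rest
includes the kink of $f$,
\begin{equation}
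 U^{\rm out}=f'(R^-)\,\delta(r-R)+V(r)\,\theta(r-R).
\end{equation}

We control the averages by inclusion-exclusion, as is customary for repulsive
classical gases~\cite{lieb} and Jastrow states~\cite{basti}. Tag $k\le3$
particles. Their joint probability density is
\begin{equation}
 \frac{c_k}{\Omega^k}\,Y_k\prod_{i<j\le k}f^2(r_{ij}),\qquad
 Y_k=\Big\langle\prod_{l>k}(1-a_l)\Big\rangle' .
 \label{marginal}
\end{equation}
Here $1-a_l=\prod_{i\le k}f^2(r_{il})$, and the prime denotes the Jastrow state
of the untagged particles. The constant is $c_k=\Omega^kZ'/Z$, where $Z$ and
$Z'$ are the squared norms of the two states.

Since $1-\sum w\le\prod f^2\le1$, adding one particle multiplies the squared
norm by a factor between $\Omega(1-\eta)$ and $\Omega$. Hence
$1\le c_k\le(1-\eta)^{-k}$. The primed state has uniform density, so the same
inequality gives $1-k\eta\le Y_k\le1$. Therefore
\begin{equation}
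 c_kY_k=1+O(\eta).
 \label{crude}
\end{equation}

The two terms of $U^{\rm out}$ will nearly cancel, so we need a finer estimate
for $r_{12}\ge R$. We have
\begin{equation}
 0\le Y_2-1+\sum_l\langle a_l\rangle'
 \le\sum_{l<m}\langle a_la_m\rangle'=O(\eta^2),
\end{equation}
where the last step applies Eqs.~(\ref{marginal}) and~(\ref{crude}) to the
primed state. In $a_l=w(r_{1l})+w(r_{2l})-w(r_{1l})w(r_{2l})$, only the product
has an average that depends on $r_{12}$. If $r_{12}\ge R$, one of its factors is
at most $4/R$ at every point, so its integral over $\mathbf r_l$ is at most
$32\pi$. Thus
\begin{equation}
 c_2Y_2=\bar y+O(n+\eta^2)\qquad(r_{12}\ge R),
\end{equation}
with a constant $\bar y=1+O(\eta)$. As $L\to\infty$, the first sum in
Eq.~(\ref{energy}) contributes $\frac n2(G_{11}+G_{12})$ per particle, where
\begin{align}
 G={}&\int Uf^2
 +O(\eta)\Big[\int|U^{\rm in}|f^2+\Big|\int U^{\rm out}\Big|\Big]\nonumber\\
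 &+O(n+\eta^2)\int|U^{\rm out}| .
 \label{two}
\end{align}

For the second sum, setting $c_3Y_3=1$ leads to integrals of the form
\begin{align}
 T&=-\frac14\iint\nabla w_1(\mathbf r)\cdot\nabla w_2(\mathbf r')\,
 f_3^2(|\mathbf r-\mathbf r'|)\nonumber\\
 &=\frac14\iint\nabla w_1(\mathbf r)\cdot\nabla w_2(\mathbf r')\,
 w_3(|\mathbf r-\mathbf r'|),
 \label{T}
\end{align}
where the subscripts label the three pairs and we used $\int\nabla w=0$. Insert
$\nabla w=-p\,\hat{\mathbf r}$ and $w_3(r)=\int_r^\infty p_3(c)\,dc$. For
$|\mathbf r|=a$ and $|\mathbf r'|=b$, the condition $|\mathbf r-\mathbf r'|<c$
restricts the relative angle to $|\phi|<\phi_c$. The angular integrals then give
$4\pi ab\sin\phi_c=8\pi\Delta$. Here $\Delta$ is the area of the triangle with
sides $a,b,c$, and it is zero if no such triangle exists. We obtain
\begin{equation}
 T[p_1,p_2,p_3]=2\pi\!\iiint\!\Delta\,p_1(a)p_2(b)p_3(c)\,da\,db\,dc .
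 \label{triangle}
\end{equation}
So $T$ is nonnegative, symmetric, and increasing in each $p_i$.

This monotonicity allows a comparison with a solvable family. For
$q_\alpha=2r/(r^2+\alpha^2)^{3/2}$ one has $w=2/\sqrt{r^2+\alpha^2}$, with
Fourier transform $\tilde w=4\pi e^{-\alpha k}/k$. The second line of
Eq.~(\ref{T}) yields
\begin{equation}
 T[q_{\alpha_1},q_{\alpha_2},q_{\alpha_3}]
 =\int_0^\infty\!\frac{k^3dk}{8\pi}\,\tilde w_1\tilde w_2\tilde w_3
 =\frac{8\pi^2}{\alpha_1+\alpha_2+\alpha_3}.
 \label{solvable}
\end{equation}

Counting the triples and using Eq.~(\ref{crude}), we arrive at
\begin{align}
 \varepsilon(n)\le{}&\frac n2(G_{11}+G_{12})
 +\frac{n^2}{2}T[p_{11},p_{11},p_{11}]\nonumber\\
 &+\frac{3n^2}{2}T[p_{11},p_{12},p_{12}]+O(n^2\eta M^2),
 \label{master}
\end{align}
where $M$ is the larger of the two integrals $\int rp\,dr$. For a single layer,
the terms with index 12 are absent.

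The same bound holds for large droplets in free space. Multiply the periodic
$\Psi$ by $\prod_i\chi(\mathbf r_i)$, where $\chi$ falls smoothly from 1 to 0
within a unit distance of the cell boundary and
$\sum_{\mathbf m\in\mathbb Z^2}\chi^2(\mathbf r+L\mathbf m)=1$. This preserves
the norm and adds $O(1/L)$ to the kinetic energy per particle. A pair at
periodic distance $r$ acquires a different distance, never a smaller one, with
probability $O[(1+r)/L]$. For the pair functions used below, the potential
energy per particle therefore changes by an amount of order $L^{-1}\ln L$.

\section{Results}

\subsection{Single layer}

We begin with the two-body threshold. With $x=1/r$, the zero-energy equation
$\nabla^2f=V^{11}f$ becomes
\begin{equation}
 (xf_x)_x=(Cx^9-1)f .
 \label{ode}
\end{equation}
The further substitution $x=y^2/4$, an instance of the duality between power-law
potentials~\cite{quigg}, gives the planar oscillator
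\begin{equation}
 [-\nabla_y^2+C(y/2)^{18}]f=f .
\end{equation}
The radial two-body energy equals $2\pi\int[xf_x^2+(Cx^9-1)f^2]dx$. A dimer
therefore exists exactly when the lowest level of the oscillator is below 1.
That level scales as $C^{1/10}$, so the condition is
\begin{equation}
 C<C_c=2^{18}/E_*^{10},
\end{equation}
where $E_*$ is the lowest level of $-\nabla_y^2+y^{18}$.

\begin{table}[b]
\caption{Terms of the series (\ref{series}) at $x=1.8$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{crrcrr}
$m$&$P_m$&$xP_m'$&$m$&$P_m$&$xP_m'$\\ \hline
0&$-0.13502$&$-0.5993$&4&$0.03281$&$1.1446$\\
1&$-0.04873$&$-2.6591$&5&$0.00563$&$0.2579$\\
2&$0.14889$&$1.0494$&6&$0.00064$&$0.0359$\\
3&$0.10952$&$2.5271$&7&$0.00005$&$0.0034$
\end{tabular}
\end{ruledtabular}
\end{table}

To enclose $C_c$, we expand the solution of Eq.~(\ref{ode}) that equals 1 at
$x=0$,
\begin{gather}
 f=\sum_{m\ge0}C^mP_m(x),\quad
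 P_m=\sum_{j\ge0}(-1)^j\beta_{m,j}x^{10m+j},\label{series}\\
 (10m+j)^2\beta_{m,j}=\beta_{m,j-1}+\beta_{m-1,j}.
\end{gather}
Here $\beta_{0,0}=1$, and coefficients with a negative index vanish. By
induction, $0<\beta_{m,j}\le100^{-m}(m!\,j!)^{-2}$. Table~\ref{tab} lists the
sums at $x=1.8$. For $C\le0.83$, the terms with $m\ge8$ add less than
$2\times10^{-5}$ to $f$ and less than $2\times10^{-3}$ to $xf_x$.

At $C=0.81$ the table gives $f=-0.0023$. The solution has a node, so
$C_c>0.81$. At $C=0.83$ it gives $f=0.0077$ and $xf_x=0.019$. Sturm comparison
shows that $f\ge P_0=J_0(2\sqrt x)>0$ for $x\le1.44$. Beyond that point
$Cx^9>1$, so a node in $[1.44,1.8]$ would leave $f$ negative at $1.8$. For the
same reason, $f$ keeps growing for $x>1.8$. The solution is thus nodeless and
unbounded, and
\begin{equation}
 0.81<C_c<0.83 .
\end{equation}

Let $f_0>0$ be the solution at $C=C_c$. It is the oscillator ground state, and
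it decays faster than exponentially in $x$. By Eq.~(\ref{ode}), $xf_{0,x}$ first
decreases and then increases. It vanishes at both ends, so it is negative. The
same reasoning applies to the Wronskian $xe^{-x}(f_{0,x}+f_0)$, whose derivative
is $x(C_cx^8-1)e^{-x}f_0$. Hence $f_0\le e^{-x}$, and integrating
Eq.~(\ref{ode}) gives
\begin{equation}
 0<-f_{0,x}\le\frac{1-e^{-x}}{x}\le1 .
 \label{slope}
\end{equation}
In particular, $f_0$ increases with $r$ and $1-f_0^2\le2/r$.

These estimates also bound $p_0=df_0^2/dr$:
\begin{equation}
 \frac{p_0}{q_1}\le\big[(1+x^2)e^{-x}\big]
 \Big[\sqrt{1+x^2}\,\frac{1-e^{-x}}{x}\Big]<1 .
 \label{p0}
\end{equation}
To check the last inequality, note that the first bracket decreases strictly
from 1. For $x\le4/3$ the second is at most 1, because
$\sqrt{1+x^2}\le1+x/2\le x/(1-e^{-x})$. For $x\ge4/3$ the two brackets are at
most $0.74$ and $5/4$.

We now define the two-body and three-body couplings
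\begin{gather}
 \lambda=A(C_c-C),\qquad A=\int_0^\infty x^9f_0^2\,dx ,\\
 I=T[p_0,p_0,p_0].
\end{gather}
Multiplying Eq.~(\ref{ode}) by $xf_{0,x}$ and integrating gives
$10C_cA=\int f_0^2dx$. The comparisons with $J_0(2\sqrt x)$, up to its first
zero, and with $e^{-x}$ place this integral between $0.389$ and $1/2$. Since
$p_0$ is a probability density, $I/(2\pi)$ is the mean area of a triangle whose
sides are drawn independently from it. With Eqs.~(\ref{solvable})
and~(\ref{p0}), we have
\begin{equation}
 0.046<A<0.062,\qquad 0<I<\frac{8\pi^2}{3}.
 \label{constants}
\end{equation}

Our main result is the following. \textit{For any fixed $K>0$, as
$\lambda\to0^+$ and uniformly in $0<n\le K\lambda$,}
\begin{equation}
 \varepsilon(n)\le-\pi\lambda n+\frac I2n^2+O(\lambda^{7/3}\ln^2\lambda).
 \label{main}
\end{equation}
\textit{In particular, for all sufficiently small $\lambda>0$,}
\begin{equation}
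 \varepsilon\Big(\frac{3\lambda}{8\pi}\Big)<-\frac{3}{16}\lambda^2 .
 \label{explicit}
\end{equation}

To prove it, take $f_{11}=f_0(r)/f_0(R)$ for $r\le R$. This function meets the
requirements of Sec.~\ref{method}, and $f_0(R)=1+O(1/R)$. Inside the cutoff
$U^{\rm in}=(C-C_c)/r^{12}$, which has a fixed sign, and
\begin{equation}
 \int U^{\rm in}f_{11}^2=-2\pi\lambda\,[1+O(1/R)].
\end{equation}
The zero-energy equation gives
\begin{equation}
 Rf_0'(R)=\int_R^\infty\Big(\frac1{r^2}-\frac{C_c}{r^{11}}\Big)f_0\,dr
 =\frac1R+O(R^{-2}).
\end{equation}
To leading order, the kink thus contributes $2\pi/R$ to $\int U^{\rm out}$, and
the antidipolar tail contributes $-2\pi/R$. It follows that
\begin{equation}
 \int U^{\rm out}=O(R^{-2}),\qquad\int|U^{\rm out}|=O(R^{-1}).
 \label{cancel}
\end{equation}
Equation~(\ref{two}) now reads
\begin{equation}
 G_{11}=-2\pi\lambda
 +O\Big(|\lambda|\eta+\frac{|\lambda|+n+\eta^2}{R}+\frac1{R^2}\Big).
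 \label{g11}
\end{equation}
Moreover $p_{11}\le p_0/f_0^2(R)$. Equation~(\ref{triangle}) then gives
$T[p_{11},p_{11},p_{11}]\le I+O(1/R)$, and Eq.~(\ref{p0}) gives $M=O(\ln R)$.

We choose $R=\lambda^{-2/3}$, so that $\eta=O(\lambda^{1/3})$. The error in
Eq.~(\ref{g11}) is $O(\lambda^{4/3})$, and the last term of Eq.~(\ref{master})
is $O(\lambda^{7/3}\ln^2\lambda)$. This proves Eq.~(\ref{main}).
Equation~(\ref{explicit}) follows from the strict bound on $I$ in
Eq.~(\ref{constants}).

The Hamiltonian increases with $C$, so a trial state with negative energy just
below $C_c$ also has negative energy at all smaller $C$. A homogeneous
self-bound state therefore exists for every $0<C<C_c$. On this whole interval,
$\inf_n\varepsilon(n)\le-c\,(C_c-C)^2$ for some $c>0$.

Self-binding does not persist for arbitrarily large cores. We show next that
\begin{equation}
 \hat H\ge0\ \text{ for every }N\quad\text{if}\quad C\ge16^{10}C_c ,
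 \label{gas}
\end{equation}
both in the plane and in the box. The condition means that the core radius,
which scales as $C^{1/10}$, is at least 16 times its threshold value. The proof
uses Dyson's reduction to nearest neighbors~\cite{dyson}, which was extended to
partly attractive potentials in Ref.~\cite{leeyin}.

Let $t_i$ be the distance from particle $i$ to its nearest neighbor. The disks
of radius $t_j/2$ centered on the particles are disjoint. Since $1/r^3$ is
subharmonic, its value at the center of a disk is at most its mean over the
disk. Thus
\begin{equation}
 \sum_{j\ne i}\frac{\pi t_j^2}{4r_{ij}^3}
 \le\int_{r>t_i/2}\frac{d\mathbf r}{r^3}=\frac{4\pi}{t_i}.
\end{equation}
Together with $2\le t_i^2/t_j^2+t_j^2/t_i^2$, this gives
$\sum_{i<j}r_{ij}^{-3}\le8\sum_it_i^{-3}$. Keeping only the repulsion from
nearest neighbors, we find
\begin{equation}
 \hat H\ge\frac12\sum_i\big[-\nabla_i^2+v(t_i)\big],\quad
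 v(r)=\frac{16^{10}C_c}{r^{12}}-\frac{16}{r^3}.
\end{equation}
Fix all particles but $i$, and divide space into the Voronoi cells of the fixed
ones. In each cell, $t_i$ is the distance $r$ to the center. The function
$g(r)=f_0(r/16)$ is positive and increasing, and it solves $\nabla^2g=vg$. On a
ray from the center to the boundary of the cell, of length $\rho$, integration
by parts gives
\begin{align}
 \int_0^\rho\big(|\psi'|^2+v|\psi|^2\big)r\,dr
 ={}&\int_0^\rho g^2|(\psi/g)'|^2r\,dr\nonumber\\
 &+\rho\frac{g'(\rho)}{g(\rho)}|\psi(\rho)|^2\ge0 .
\end{align}
Summing over rays, cells and particles proves Eq.~(\ref{gas}).

We expect the true endpoint to be $C_c$, as found numerically for short-range
forces~\cite{miller,blume}, but the following argument is only heuristic. If the
dilute expansion $\varepsilon\simeq-\pi\lambda n+Dn^2/6$~\cite{liang} holds here
with $D>0$, then Eq.~(\ref{main}) forces $D\le3I<8\pi^2$. The exponent in
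Eq.~(\ref{explicit}) is then exact, and the equilibrium density $3\pi\lambda/D$
vanishes linearly at $C_c$. As a check, a weak potential has
$\tilde w\simeq2\tilde V/k^2$, and $3T$ reduces to the perturbative three-body
coupling of Ref.~\cite{pricoupenko}.

\subsection{Bilayer}

A distant second layer enters the bound only through the combination
\begin{equation}
 \gamma=\lambda+\frac1{4h^2},
\end{equation}
where $\lambda$ may now have either sign. \textit{For any fixed $K>0$, as
$\gamma\to0^+$ with $|\lambda|+h^{-2}\le K\gamma$ and $0<n\le K\gamma$,}
\begin{equation}
 \varepsilon(n)\le-\pi\gamma n+\frac I2n^2+O(\gamma^{7/3}\ln^2\gamma).
 \label{mainbi}
\end{equation}
\textit{In particular, $\varepsilon<-3\gamma^2/16$ at $n=3\gamma/(8\pi)$ once
$\gamma$ is small enough.}

For the proof, we keep $f_{11}$ and take $R=\gamma^{-2/3}$.
Equation~(\ref{g11}) gives $G_{11}=-2\pi\lambda+O(\gamma^{4/3})$. Between layers
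we use $f_{12}\propto e^{-1/s}$ for $r\le R$, normalized to 1 at $R$. This
function is increasing and satisfies $1-f_{12}^2\le2/s$. By Eq.~(\ref{v12}),
\begin{equation}
 U^{\rm in}=\frac{C}{s^{12}}-\frac{r^2}{s^6}.
\end{equation}
The integrals of $C/s^{12}$ and $r^2/s^6$ over the plane are $\pi C/(5h^{10})$
and $\pi/(2h^2)$. The region $r>R$ contributes at most $\pi/R^2$ to the latter.
Since $f_{12}^2\ge1-2/h$,
\begin{equation}
 \int U^{\rm in}f_{12}^2=-\frac{\pi}{2h^2}+O(h^{-3}+R^{-2}),
\end{equation}
and $\int|U^{\rm in}|=O(h^{-2})$. The leading term is the second Born amplitude
known for ordinary dipoles~\cite{klawunn,baranov}, which does not depend on the
sign of the interaction.

By Gauss's theorem, the kink cancels the integral of $-\nabla^2(1/s)$ over $r>R$
exactly. Also $|\nabla^2(1/s)|\le2/r^3$ and $f_{12}'(R^-)\le R^{-2}$, so
Eq.~(\ref{cancel}) holds uniformly in $h$. Equation~(\ref{two}) yields
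\begin{equation}
 G_{12}=-\frac{\pi}{2h^2}+O(\gamma^{4/3}).
\end{equation}
Finally, $p_{12}\le e^{2/R}q_h$. We therefore have $M=O(\ln R)$ again, and
Eq.~(\ref{solvable}) bounds the mixed triples by
\begin{equation}
 T[p_{11},p_{12},p_{12}]\le\frac{8\pi^2[1+O(1/R)]}{1+2h}=O(\gamma^{1/2}).
\end{equation}
Inserting these estimates in Eq.~(\ref{master}) proves Eq.~(\ref{mainbi}).

At $C=C_c$ there is no intra-layer dimer, and the inter-layer dimer has an
energy exponentially small in $h^2$~\cite{klawunn,baranov}. The bilayer
nevertheless satisfies
\begin{equation}
 \inf_n\varepsilon(n)<-\frac{3}{256\,h^4}
\end{equation}
for all large $h$. Since $A<0.062<1/16$, a binding energy of at least a constant
times $h^{-4}$ persists up to $C=C_c+4/h^2$.

The weight of the second layer in Eq.~(\ref{mainbi}) is set by
$1/(4h^2\lambda)$. It is of order one at $h\sim\lambda^{-1/2}$, a distance that
diverges at threshold. The scale $h\simeq1.4$ found at
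$C=0.1038$~\cite{source} should therefore not be carried over to larger cores.
For orientation, the 50~nm separation of Ref.~\cite{du} corresponds to
$h\simeq4.8$ for antidipolar $^{164}$Dy, with $r_0=196.5$ Bohr
radii~\cite{source}. Then $1/(4h^2)\simeq0.011$, comparable to
$0.013<\lambda<0.020$ at $C=0.519$. This estimate neglects the thickness of the
layers and the remainder in Eq.~(\ref{mainbi}).

\section{Conclusions}

We have proved that planar antidipolar bosons have a homogeneous self-bound
state in the thermodynamic limit for every core strength below
$C_c=0.82\pm0.01$. This extends the three DMC points of Ref.~\cite{source},
which reach $C=0.519$. Near threshold, the binding energy per particle is at
least $3\lambda^2/16$ in a single layer and at least
$3[\lambda+1/(4h^2)]^2/16$ in a widely spaced bilayer. The constant $3/16$ does
not rely on the exponent 12. The same proof applies to any core $C/r^\nu$ with
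$\nu>4$, with the corresponding $C_c$ and $A$.

We have not obtained a matching lower bound on the energy. The end of
self-binding in a single layer is only shown to lie between one and 16 times the
threshold core radius. Our bounds also do not determine the structure of the
exact ground state or the freezing transition. Simulations at $0.52<C<0.85$, for
one layer and for two, could test whether the quadratic law is attained and
whether the liquid ends at $C_c$.

\begin{thebibliography}{99}
\bibitem{giovanazzi} S. Giovanazzi, A. G\"orlitz, and T. Pfau, Phys. Rev. Lett.
\textbf{89}, 130401 (2002).
\bibitem{tang} Y. Tang, W. Kao, K.-Y. Li, and B. L. Lev, Phys. Rev. Lett.
\textbf{120}, 230401 (2018).
\bibitem{zhang} S. Zhang \textit{et al.}, Nature \textbf{651}, 601 (2026).
\bibitem{source} J. S\'anchez-Baena and J. Boronat, \textit{Quantum antidipolar
systems in two-dimensional geometries}, arXiv:2609.01137.
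\bibitem{du} L. Du \textit{et al.}, Science \textbf{384}, 546 (2024).
\bibitem{bruch} L. W. Bruch, Phys. Rev. B \textbf{13}, 2873 (1976).
\bibitem{miller} M. D. Miller and L. H. Nosanow, J. Low Temp. Phys.
\textbf{32}, 145 (1978).
\bibitem{blume} D. Blume, Phys. Rev. B \textbf{72}, 094510 (2005).
\bibitem{hammer} H.-W. Hammer and D. T. Son, Phys. Rev. Lett. \textbf{93},
250408 (2004).
\bibitem{frank} R. L. Frank and R. Seiringer, arXiv:2611.06669.
\bibitem{bulgac} A. Bulgac, Phys. Rev. Lett. \textbf{89}, 050402 (2002).
\bibitem{zwerger} W. Zwerger, J. Stat. Mech. (2019) 103104.
\bibitem{liang} J. Liang and S. Tan, arXiv:2402.02202.
\bibitem{pricoupenko} A. Pricoupenko and D. S. Petrov, arXiv:2012.10429.
\bibitem{guijarro} G. Guijarro, G. E. Astrakharchik, and J. Boronat, Phys. Rev.
Lett. \textbf{128}, 063401 (2022).
\bibitem{bai} R. Bai, A. Dasgupta, and L. Santos, arXiv:2612.02049.
\bibitem{lieb} E. H. Lieb, J. Math. Phys. \textbf{4}, 671 (1963).
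\bibitem{basti} G. Basti, S. Cenatiempo, A. Giuliani, A. Olgiati,
G. Pasqualetti, and B. Schlein, arXiv:2212.04431.
\bibitem{quigg} C. Quigg and J. L. Rosner, Phys. Rep. \textbf{56}, 167 (1979).
\bibitem{dyson} F. J. Dyson, Phys. Rev. \textbf{106}, 20 (1957).
\bibitem{leeyin} J. O. Lee and J. Yin, J. Math. Phys. \textbf{51}, 053302
(2010).
\bibitem{klawunn} M. Klawunn, A. Pikovski, and L. Santos, Phys. Rev. A
\textbf{82}, 044701 (2010).
\bibitem{baranov} M. A. Baranov, A. Micheli, S. Ronen, and P. Zoller, Phys. Rev.
A \textbf{83}, 043602 (2011).
\end{thebibliography}

\end{document}
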